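\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\NNN}{\operatorname{NNN}}
\newcommand{\Neg}{\operatorname{Neg}}
\let\phi\varphi
\def\phisum{\phi_*}
\newcommand{\case}[1]{\medskip\noindent\underline{Case #1.}}

\begin{document}

\title{Bicritical snarks composed of three negators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A negator is what remains of a snark after the removal of a path of length two. Three negators placed in a ring around one new vertex form a snark. Mazák, Rajník, and Škoviera proved that this snark is bicritical if all three negators are perfect and satisfy a condition called feasibility. They left open whether it is enough to take the negators from bicritical snarks. We determine exactly when the construction yields a bicritical snark. We deduce that perfectness follows from feasibility, and that two feasible negators suffice if the third is any negator of any bicritical snark. The number two is best possible: there are infinitely many cyclically $5$-connected bicritical snarks containing two negators that do not even yield a critical snark, whatever the third negator is. The open question thus has a negative answer.
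\end{abstract}

\section{Introduction}

This paper is about the extent to which a snark inherits bicriticality from the pieces it is built of. A snark is bicritical if it becomes $3$-edge-colourable upon the removal of any two vertices. By a theorem of Nedela and Škoviera \cite{NS}, these are exactly the snarks that cannot be reduced to smaller ones along an edge-cut. Proving that a construction gives snarks is usually a matter of a few lines. Proving that they are bicritical is harder, because the two removed vertices may lie in different pieces, and then two partial colourings have to be matched. One way around this difficulty is to construct hypohamiltonian snarks, which are always bicritical \cite{MS-hypo,Steffen}. Another is to place additional requirements on the pieces, as was done for the dot product in \cite{CS} and for proper $(2,3)$-poles in \cite{MRS2}, in both cases to ensure criticality.

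We study a construction that goes back to Loupekine \cite{Isaacs}. Its pieces are negators, the $5$-poles obtained from snarks by removing a path of length two; their colourings were described by Máčajová and Škoviera \cite{MS}. Three negators $N_1$, $N_2$, $N_3$ and one additional vertex can be combined into a snark $\NNN(N_1,N_2,N_3)$. Mazák, Rajník, and Škoviera \cite[Section~8]{MRS} proved that this snark is bicritical whenever all three negators are perfect and feasible. Feasibility is a real restriction, and they report many negators of bicritical snarks that lack it. Nevertheless, all of the roughly $600\,000$ snarks that they assembled from negators of small cyclically $5$-connected bicritical snarks were bicritical. They left open whether it always suffices to use bicritical negators, or at least negators of bicritical snarks. They also left open whether a feasible negator must be perfect.

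We settle these questions. In Section~\ref{sec:criterion} we give a necessary and sufficient condition for $\NNN(N_1,N_2,N_3)$ to be bicritical (Theorem~\ref{thm:criterion}). It reduces the matching of partial colourings to intersecting subsets of a four-element set.

In Section~\ref{sec:rich} we use this condition to strengthen the theorem of \cite{MRS}. We show that every feasible negator is perfect, and that $\NNN(N_1,N_2,N_3)$ is bicritical whenever two of the negators are feasible and the third is an \emph{arbitrary} negator of a bicritical snark (Theorem~\ref{thm:two}). In other words, substituting two feasible negators for a path of length two always preserves bicriticality. It also preserves criticality. In both statements feasibility may be replaced with a simpler condition which it implies.

In Section~\ref{sec:counter} we show that one feasible negator is not enough. We construct infinitely many cyclically $5$-connected bicritical snarks with negators $N$ and $\bar N$ such that $\NNN(N,\bar N,N')$ is not critical for any negator $N'$ (Theorem~\ref{thm:counter}). This answers both versions of the question from \cite{MRS} in the negative. All our arguments can be checked by hand.

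Let us fix the basic terms. A \emph{snark} is a connected cubic graph with no proper $3$-edge-colouring. A pair of distinct vertices of a snark is \emph{removable} if its removal leaves an uncolourable graph. A snark is \emph{critical} if no pair of adjacent vertices is removable, and \emph{bicritical} if no pair at all is removable. A cubic graph is \emph{cyclically $k$-connected} if every edge-cut with a cycle on each side has at least $k$ edges. Every critical snark with more than two vertices is cyclically $4$-connected and has girth at least $5$ \cite{NS}. The Petersen graph, denoted by $Pg$, is bicritical, and each of its vertex-deleted subgraphs is hamiltonian.

\section{Negators and their colourings}

We follow the terminology of \cite{MRS}. A \emph{multipole} is a cubic graph in which some edge ends, called \emph{semiedges}, may be free. Semiedges are grouped into \emph{connectors}. A \emph{colouring} is a proper edge colouring with the set $\K=\{a,b,c\}$ of nonzero elements of $\mathbb{Z}_2\times\mathbb{Z}_2$. Three colours are distinct exactly when their sum is zero. The \emph{flow} $\phisum(S)$ through a connector $S$ is the sum of its colours. Two multipoles are \emph{colour-equivalent} if the same assignments of colours to their semiedges extend to colourings.

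When a vertex $x$ is removed from a multipole $M$, all edges are retained. A colouring of $M-x$ therefore assigns a colour to every edge of $M$ and is proper everywhere except possibly at $x$. The sum of the three colours at $x$ is the \emph{excess} at $x$. Similarly, $M-e$ arises by severing an edge $e$, and the excess at $e$ is the sum of the colours of its two halves. A vertex or an edge with nonzero excess is a \emph{fault}. By the Kirchhoff law, the colours of the semiedges of $M$ add up to the sum of all excesses. In particular, if $G$ is a snark, every colouring of $G-\{x,y\}$ has faults of equal excess at $x$ and $y$.

Let $G$ be a snark of girth at least $5$ and let $uwv$ be a path in $G$. Deleting the three vertices and the two edges of this path produces the \emph{negator} $N=\Neg(G;u,v)$. It has a connector $I=\{i,i'\}$ formerly incident with $u$, a connector $O=\{o,o'\}$ formerly incident with $v$, and a \emph{residual} semiedge $r$ formerly incident with $w$. No colouring $\phi$ of $N$ extends to $G$, so
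\begin{equation}\label{eq:neg}
\{\phisum(I),\phisum(O)\}=\{0,\phi(r)\}.
\end{equation}
The negator is \emph{perfect} if every assignment of colours to its semiedges that satisfies \eqref{eq:neg} extends to a colouring. It is \emph{bicritical} if no two vertices of $N$ form a removable pair in $G$. We need the following result of Máčajová and Škoviera \cite{MS}; see also \cite[Section~5.1]{MRS}.

\begin{theorem}\label{thm:perfect}
For a negator $N=\Neg(G;u,v)$ the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $N$ is perfect.
\item[{\rm(ii)}] $N$ has a colouring with zero flow through $I$ and a colouring with zero flow through $O$.
\item[{\rm(iii)}] Neither $\{u,w\}$ nor $\{v,w\}$ is removable in $G$.
\end{itemize}
\end{theorem}

Now take three negators $N_j=\Neg(G_j;u_j,v_j)$, with indices modulo $3$. The graph $\NNN(N_1,N_2,N_3)$ is obtained by joining each $O_j$ to $I_{j+1}$ and attaching the residual semiedges to a new vertex $t$, the \emph{centre}. Two connectors can be joined in two ways, and all our results hold for every choice. We name the semiedges so that $o_j$ is joined to $i_{j+1}$.

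Consider the $5$-pole formed by $N_2$, $N_3$, and $t$. Its colourings have $\phi(r_2)\ne\phi(r_3)$, so \eqref{eq:neg} forces
\begin{equation}\label{eq:nn}
\phisum(O_2)=\phisum(I_3)=0,\qquad \phisum(I_2)=\phi(r_2),\qquad \phisum(O_3)=\phi(r_3).
\end{equation}
This is incompatible with \eqref{eq:neg} for $N_1$, and hence $\NNN(N_1,N_2,N_3)$ is a snark. We say that it arises from $G_1$ by \emph{substituting} $N_2$ and $N_3$ for the path $u_1w_1v_1$. Here $N_2$ replaces $v_1$, the centre replaces $w_1$, and $N_3$ replaces $u_1$. Equation \eqref{eq:nn} also gives the following fact from \cite[Section~5.6]{MRS}.

\begin{lemma}\label{lem:inner}
If $N_2$ and $N_3$ are perfect, then the $5$-pole formed by $N_2$, $N_3$, and $t$ is colour-equivalent to the path it replaces. In particular, a pair of vertices of $N_1$ is then removable in $\NNN(N_1,N_2,N_3)$ if and only if it is removable in $G_1$.
\end{lemma}

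\section{A characterisation of bicriticality}\label{sec:criterion}

Up to a permutation of colours, there are four ordered triples of colours with nonzero sum:
$$aaa,\qquad abb,\qquad bab,\qquad bba.$$
We call them \emph{patterns}. With each vertex of a negator we associate four sets of patterns.

\begin{definition}
Let $x$ be a vertex of $N=\Neg(G;u,v)$.
\begin{itemize}
\item $A_I(x)$ is the set of patterns of $(\phi(i),\phi(i'),\phi(r))$, where $\phi$ ranges over the colourings of $N-x$ with a fault at $x$ and with $\phisum(O)=0$.
\item $B_I(x)$ is the set of patterns of $(\phi(i),\phi(i'),\phi(uw))$, where $\phi$ ranges over the colourings of $G-\{u,x\}$.
\end{itemize}
The sets $A_O(x)$ and $B_O(x)$ are defined by exchanging $I,i,i',u$ with $O,o,o',v$.
\end{definition}

In each case the triple sums to the excess at $x$, so it does have a pattern. The sets $B_I(x)$ and $B_O(x)$ are never singletons.

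\begin{lemma}\label{lem:kempe}
If $\{u,x\}$ is non-removable in $G$, then $|B_I(x)|\ge2$. If $\{v,x\}$ is non-removable in $G$, then $|B_O(x)|\ge 2$.
\end{lemma}

\begin{proof}
Take a colouring of $G-\{u,x\}$. It has a fault at $u$, so we may assume that the colour $c$ is missing at $u$. Each of the three semiedges at $u$ then starts a Kempe chain coloured $a$ and $b$. As three is odd, one of these chains ends at $x$. Switching its colours changes exactly one entry of the triple at $u$. Two triples in $\{a,b\}^3$ have the same pattern only if they agree everywhere or differ everywhere, so we have obtained a second pattern. The other statement is symmetric.
\end{proof}

The next two lemmas deal with the pairs of vertices of $G=\NNN(N_1,N_2,N_3)$ that Lemma~\ref{lem:inner} does not cover. The sets of patterns of a vertex always refer to the negator containing it.

\begin{lemma}\label{lem:cross}
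Let $N_3$ be perfect, $x\in V(N_1)$, and $y\in V(N_2)$. Then $\{x,y\}$ is non-removable in $G$ if and only if
\begin{equation}\label{eq:cross}
B_O(x)\cap A_I(y)\ne\emptyset\qquad\text{or}\qquad A_O(x)\cap B_I(y)\neq\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be a colouring of $G-\{x,y\}$. One of the connectors $I_3$ and $O_3$ has zero flow. Suppose that it is $I_3$. Then $\phisum(O_2)=0$ and $\phisum(I_1)=\phi(r_3)$. Restrict $\phi$ to $N_1-x$, give $u_1w_1$ the colour $\phi(r_3)$, and give $v_1w_1$ the colour $\phi(r_2)$. The result is a colouring of $G_1-\{v_1,x\}$ whose triple at $v_1$ is $(\phi(i_2),\phi(i_2'),\phi(r_2))$. The pattern of this triple lies in $B_O(x)\cap A_I(y)$. If the zero flow occurs at $O_3$, the mirror argument gives a pattern in $A_O(x)\cap B_I(y)$.

For the converse we may assume, by symmetry, that $B_O(x)\cap A_I(y)\ne\emptyset$. After permuting colours we have colourings of $G_1-\{v_1,x\}$ and of $N_2-y$ such that $(o_1,o_1',v_1w_1)$ and $(i_2,i_2',r_2)$ receive the same triple and $O_2$ has zero flow. Use them on $N_1-x$ and $N_2-y$, and give $r_3$ the colour of $u_1w_1$, which equals the flow through $I_1$. The colours at $t$ are those at $w_1$, so they are distinct. The semiedges of $N_3$ satisfy \eqref{eq:neg}, and hence the colouring extends to $N_3$.
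\end{proof}

\begin{lemma}\label{lem:centre}
Let $N_2$ and $N_3$ be perfect and let $x\in V(N_1)$. Then $\{x,t\}$ is non-removable in $G$ if and only if $N_1-x$ has a colouring in which the flows through $I_1$ and $O_1$ are both zero or both nonzero.
\end{lemma}

\begin{proof}
By \eqref{eq:neg}, in a colouring of $G-\{x,t\}$ the statements $\phisum(I_2)=0$, $\phisum(O_2)\neq0$, and $\phisum(O_3)=0$ are equivalent. This proves necessity. Conversely, given such a colouring of $N_1-x$, colour the two edges between $N_2$ and $N_3$ differently if both flows are zero, and equally otherwise. Since $t$ has been removed, $r_2$ and $r_3$ can be coloured as \eqref{eq:neg} demands. The colouring then extends to $N_2$ and $N_3$.
\end{proof}

\begin{theorem}\label{thm:criterion}
The snark $\NNN(N_1,N_2,N_3)$ is bicritical if and only if the following hold for each $j\in\{1,2,3\}$.
\begin{itemize}
\item[{\rm(i)}] $N_j$ is perfect and bicritical.
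\item[{\rm(ii)}] For every $x\in V(N_j)$, the multipole $N_j-x$ has a colouring in which the flows through $I_j$ and $O_j$ are both zero or both nonzero.
\item[{\rm(iii)}] Every $x\in V(N_j)$ and every $y\in V(N_{j+1})$ satisfy \eqref{eq:cross}.
\end{itemize}
\end{theorem}

\begin{proof}
If all three negators are perfect, the statement follows from Lemmas~\ref{lem:inner}, \ref{lem:cross}, and~\ref{lem:centre}. It remains to show that they are perfect whenever the snark is bicritical. Remove two vertices of $N_1$ and colour the rest. By \eqref{eq:nn}, we obtain a colouring of $N_2$ with zero flow through $O_2$ and a colouring of $N_3$ with zero flow through $I_3$. Doing the same with two vertices of $N_2$, and with two vertices of $N_3$, we see that each negator satisfies Theorem~\ref{thm:perfect}(ii).
\end{proof}

\section{Substitutions that preserve bicriticality}\label{sec:rich}

Condition (iii) of Theorem~\ref{thm:criterion} involves two negators at a time. In view of Lemma~\ref{lem:kempe}, however, one of them can guarantee it on behalf of both.

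\begin{definition}
A negator is \emph{rich} if $|A_I(x)|\ge3$ and $|A_O(x)|\ge3$ for each of its vertices~$x$.
\end{definition}

For comparison, a negator $N=\Neg(G;u,v)$ is called \emph{feasible} in \cite{MRS} if it is bicritical and every vertex $x$ of $N$ has the following two properties.
\begin{itemize}
\item[(F1)] For each $y\in\{u,v\}$, any two edges at $y$ have the same colour in some colouring of $G-\{x,y\}$.
\item[(F2)] Both $(a,a,b,b,a)$ and $(a,a,b,b,b)$ occur on $(i,i',o,o',r)$ in colourings of $N-x$.
\end{itemize}

\begin{proposition}\label{prop:rich}
Every feasible negator is rich, and every rich negator is perfect. Moreover, if $x$ is a vertex of a rich negator $N$, then $|B_I(x)|\ge2$, $|B_O(x)|\ge2$, and $N-x$ has a colouring with zero flow through both $I$ and $O$.
\end{proposition}

\begin{proof}
Let $x$ be a vertex of a feasible negator. Property (F2) puts $aaa$ and $bba$ into both $A_I(x)$ and $A_O(x)$. By (F1), some colouring $\phi$ of $G-\{v,x\}$ has $\phisum(O)=0$. It is proper at $u$, so $\phi(i)\ne\phi(i')$, and it contributes a third pattern to $A_I(x)$. The set $A_O(x)$ is treated symmetrically.

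Now let $N$ be rich and let $x\in V(N)$. The set $A_I(x)$ contains $aaa$ or $bba$, which gives a colouring of $N-x$ with zero flow through both $I$ and $O$. It also contains $abb$ or $bab$, which gives a colouring $\phi$ of $N-x$ with
$$\phisum(I)=c,\qquad\phisum(O)=0,\qquad\phi(r)=b.$$
Colouring $uw$ with $c$ and $vw$ with $a$ extends $\phi$ to $G-\{v,x\}$. Thus $|B_O(x)|\ge2$ by Lemma~\ref{lem:kempe}, and symmetrically $|B_I(x)|\ge 2$.

Finally, choose $x$ to be the vertex of $N$ incident with $r$, and in the colouring $\phi$ change the colour of $r$ to $c$. By the Kirchhoff law the excess at $x$ becomes zero. We have found a colouring of $N$ with zero flow through $O$. There is likewise one with zero flow through $I$, so $N$ is perfect by Theorem~\ref{thm:perfect}.
\end{proof}

Define the \emph{projection} of $\NNN(N_1,N_2,N_3)$ onto $G_1$ as the map that fixes the vertices of $N_1$ and sends those of $N_2$ to $v_1$, those of $N_3$ to $u_1$, and the centre to $w_1$.

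\begin{proposition}\label{prop:proj}
Let $N_1$ be perfect and let $N_2$ and $N_3$ be rich and bicritical. Then every removable pair of $\NNN(N_1,N_2,N_3)$ contains a vertex of $N_1$ and projects to a removable pair of $G_1$.
\end{proposition}

\begin{proof}
All three negators are perfect by Proposition~\ref{prop:rich}. Consider a pair $\{x,y\}$.

\case{1} Neither vertex lies in $N_1$. If they lie in the same negator, the pair is non-removable by Lemma~\ref{lem:inner}. If one of them is the centre, it is non-removable by Lemma~\ref{lem:centre} and Proposition~\ref{prop:rich}. If $x\in V(N_2)$ and $y\in V(N_3)$, then $|B_O(x)|+|A_I(y)|\ge5$. There are only four patterns, so Lemma~\ref{lem:cross} applies.

\case{2} The vertex $x$ lies in $N_1$ and the projected pair is non-removable in $G_1$. If $y\in V(N_1)$, we use Lemma~\ref{lem:inner}. If $y=t$, a colouring of $G_1-\{x,w_1\}$ has nonzero flow through both $I_1$ and $O_1$, and we use Lemma~\ref{lem:centre}. If $y\in V(N_2)$, then $|B_O(x)|\ge2$ by Lemma~\ref{lem:kempe}, so $B_O(x)$ meets $A_I(y)$ and we use Lemma~\ref{lem:cross}. The case $y\in V(N_3)$ is symmetric. Thus $\{x,y\}$ is again non-removable.
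\end{proof}

\begin{theorem}\label{thm:two}
Let $N_2$ and $N_3$ be rich bicritical negators, for example feasible ones, and let $G=\NNN(N_1,N_2,N_3)$.
\begin{itemize}
\item[{\rm(i)}] If $N_1$ is any negator of a bicritical snark, then $G$ is bicritical.
\item[{\rm(ii)}] If $N_1$ is any negator of a critical snark, then $G$ is critical.
\item[{\rm(iii)}] If $N_1$ is rich and bicritical, then $G$ is bicritical.
\end{itemize}
\end{theorem}

\begin{proof}
In each case $N_1$ is perfect, by Theorem~\ref{thm:perfect} or Proposition~\ref{prop:rich}. Statement (i) is immediate from Proposition~\ref{prop:proj}. So is (ii), because an edge with an end in $N_1$ projects to an edge. In (iii) the proposition applies with any of the three negators in the role of $N_1$. A removable pair would therefore have to meet all three of them, which is impossible.
\end{proof}

Statement (iii) contains the theorem of \cite{MRS}, now without the assumption of perfectness.

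\section{Bicritical snarks with incompatible negators}\label{sec:counter}

This section is devoted to the proof that Theorem~\ref{thm:two} fails if only one of the negators is required to be rich or feasible. We start from a ring of nine Petersen negators. Two dot products create the obstruction we are looking for, and two substitutions make the snark bicritical. Further substitutions raise its cyclic connectivity.

To obtain many colourings at once, we slide a fault along a spanning path. This is the idea that makes hypohamiltonian snarks bicritical \cite{Steffen}; for spanning paths in dot products see \cite{GZ} and the work of Fiorini discussed there.

\subsection{Tours in the dyad}

The \emph{dyad} $D$ is the negator of the Petersen graph. It is perfect and bicritical. It consists of a hexagon $m\,p\,q\,m'p'q'$ and a vertex $z$ adjacent to $m$ and $m'$. The dangling edges $i,i',o,o',r$ are incident with $p,p',q,q',z$, respectively. The following six spanning paths, each extended by the two indicated dangling edges, will be called \emph{tours}:
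$$
\begin{array}{ll@{\qquad\qquad}ll}
H(i,i'): & p\,q\,m'z\,m\,q'p', & H(o,o'): & q\,p\,m\,z\,m'p'q',\\
H(i,r): & p\,q\,m'p'q'm\,z, & H(o,r): & q\,p\,m\,q'p'm'z,\\
H(i',r): & p'q'm\,p\,q\,m'z, & H(o',r): & q'p'm'q\,p\,m\,z.
\end{array}
$$
To colour $D$ \emph{along a tour}, we give the colour $a$ to all edges off the tour and alternate $b$ and $c$ on the eight edges of the tour. If the two ends are prescribed different colours from $\{b,c\}$, this gives a colouring of $D$. If they are prescribed the same colour, we interrupt the alternation once. We then get a single fault, which can be placed at any vertex of $D$ or on any edge of the tour, the dangling ones included.

\begin{lemma}\label{lem:dyad}
The dyad is rich, and $aaa\in B_I(y)$ for each of its vertices $y$.
\end{lemma}

\begin{proof}
Prescribe the colour $b$ at both ends of a tour and place the fault at $y$. The tours $H(o,o')$, $H(i',r)$, $H(i,r)$, and $H(i,i')$ give all four patterns of $A_I(y)$, and $A_O(y)$ is symmetric. The colouring along $H(o,r)$ extends to $Pg-\{u,y\}$ by giving $vw$ the colour $c$ and $uw$ the colour $a$. Hence $aaa\in B_I(y)$.
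\end{proof}

From now on, a \emph{substitution} always means a substitution of two dyads for a path of length two. It adds $12$ vertices, and by Theorem~\ref{thm:two} it preserves bicriticality.

\subsection{A ring of nine dyads}

Take dyads $D_0,\dots,D_8$, with indices modulo $9$, and mark the vertices and edges of $D_j$ with the subscript $j$. Join $o_j$ to $i_{j+1}$ and $o_j'$ to $i_{j+1}'$. Add three \emph{centres} $\alpha$, $\beta$, $\gamma$ and attach $r_j$ to the centre $t_j$, where
$$(t_0,t_1,\dots,t_8)=(\gamma,\alpha,\gamma,\beta,\alpha,\beta,\gamma,\alpha,\beta).$$
Note that $t_j\ne t_{j+1}$ for all $j$. The resulting graph $L$ is a Loupekine snark of order $66$: in a colouring, zero and nonzero flows would have to alternate around a ring of odd length.

Fix a dyad $D_j$ and a \emph{target}, which is either a centre or another dyad. We construct a \emph{standard colouring based at $D_j$} in four steps. It will have one fault in $D_j$ and one at the target.

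\begin{enumerate}
\item Split the other dyads into the \emph{couples} $\{D_{j+1},D_{j+2}\},\dots,\{D_{j+7},D_{j+8}\}$, and view a couple $\{D_k,D_{k+1}\}$ as an edge $t_kt_{k+1}$. We get a loopless graph on the three centres in which $t_j$ has degree $2$ and the others have degree $3$. It must be a triangle with the side opposite to $t_j$ doubled. Of the two parallel couples choose one that does not contain the target, and call it \emph{idle}. Give the colour $a$ to $r_j$ and to both residual edges of the idle couple.

\item The other six residual edges are the half-edges of a triangle. Colour them with $b$ and $c$ so that the two in each couple agree and the two at each centre differ, with exactly one exception. The exception is the target centre or the couple containing the target dyad. This is possible because the triangle has odd length.

\item Give the colours $b$ and $c$ to the two edges joining the dyads of the idle couple. In every other couple, let $d$ be the residual colour of a member that is not the target. Give the two joining edges the colours $a$ and $a+d$, \emph{in either order}.

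\item Choose one of $I_j$ and $O_j$ that is not joined to the target, and give both its edges the colour $b$. Give the colour $a$ to all remaining edges between dyads.
\end{enumerate}

Every dyad other than $D_j$ and the target now satisfies \eqref{eq:neg}, so it can be coloured. The dyad $D_j$ can be coloured with one fault along $H(i,i')$ or $H(o,o')$, according to the choice in Step~4. A target dyad has the colour $a+d\in\{b,c\}$ on its residual edge and on one more dangling edge, and $a$ on the other three. It too can be coloured along a tour with one fault. The faults can be placed anywhere on these tours, which proves the following.

\begin{lemma}\label{lem:ring}
Every removable pair of $L$ consists of two centres.
\end{lemma}

Critical snarks with an independent set of removable vertices were constructed earlier by Grünewald and Steffen \cite{GS}. What matters to us is the particular sequence $(t_j)$, which will be used in Lemma~\ref{lem:obstruction}.

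\subsection{Two dot products}

Let $X$ be the $4$-pole obtained from $Pg$ by deleting two adjacent vertices $u$ and $w$ together with the edge $uw$. Its two connectors correspond to $u$ and $w$. To \emph{insert} $X$ into a pair $\{e,f\}$ of independent edges of a snark $G$, we sever both edges and join the halves of $e$ to one connector and the halves of $f$ to the other. This is a dot product of $G$ with $Pg$.

An assignment of colours to the semiedges of $X$ extends to $X$ exactly when both connectors have zero flow \cite[Section~3]{CS}. Hence the new graph is a snark, and every colouring of $G$ with faults away from $e$ and $f$ carries over to it.

\begin{lemma}\label{lem:dot}
Let $X$ be inserted into a pair $\{e,f\}$ of edges of a snark $G$.
\begin{itemize}
\item[{\rm(i)}] If the halves of one of $e$ and $f$ are coloured $b$ and $c$, and both halves of the other are coloured $a$, then these colours extend to $X-x$ for every vertex $x$ of $X$.
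\item[{\rm(ii)}] If $G-\{e,f\}$ is colourable, then no two vertices of $X$ form a removable pair of the new snark.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By symmetry we may assume that $b$ and $c$ appear on the connector corresponding to $u$. A hamiltonian cycle of $Pg-w$ yields a path through all eight vertices of $X$ which starts and ends with the edges of this connector. Alternate $b$ and $c$ on its nine edges, with an interruption at $x$, and colour all other edges $a$.

(ii) Take a colouring of $G-\{e,f\}$. We may assume that both excesses equal $a$, so the halves of each severed edge are coloured $b$ and $c$. No Kempe chain in these two colours leads from $e$ to $f$, since switching it would colour $G$. Therefore the colours of the halves of $e$, and those of the halves of $f$, can be interchanged independently. For any two vertices $x$ and $y$ of $X$, a colouring of $Pg-\{x,y\}$ with $uw$ coloured $a$ matches one of these four possibilities.
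\end{proof}

In the snark $L$ let $s=m_0p_0$ and $s'=m_0q_0'$. Let $g=q_3p_4$ and $g'=q_3'p_4'$ be the two edges between $D_3$ and $D_4$. Insert $X$ into $\{s,g\}$, insert a copy $X'$ of $X$ into $\{s',g'\}$, and denote the resulting snark by $L_1$.

\begin{lemma}\label{lem:L1}
Every removable pair of $L_1$ consists of two centres.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ring} it is enough to show that a pair $\{x,y\}$ with $x$ in $X$ or $X'$ is non-removable. In each case we specify a standard colouring of $L$. In Cases 1--3 the conclusion then follows from Lemma~\ref{lem:dot}(i). Observe that $H(o,o')$ contains $mp$ and avoids $mq'$, while $H(i,i')$ contains $mq'$.

\case{1} The vertex $y$ lies in $D_3$ or $D_4$. Base the colouring at $D_0$ and place the second fault at $y$. The couple $\{D_3,D_4\}$ contains the target, so it is not idle. If $x\in V(X)$, use $H(o,o')$ in $D_0$ with the fault on $s$, and in Step~3 give the colour $a$ to $g$. If $x\in V(X')$, use $H(i,i')$ with the fault on $s'$, and give the colour $a$ to $g'$.

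\case{2} The vertex $y$ is any other vertex of $L$. Again we place the second fault at $y$.

If $x\in V(X)$, base the colouring at $D_3$ and use $H(o,o')$ with the fault on $g$. This is allowed because $D_4$ is not the target. The couple $\{D_8,D_0\}$ is not idle, since $t_8=t_3$. In Step~3 give the colour $a$ to $i_0'$. Then $D_0$, whether it is the target or not, can be coloured along $H(i,r)$. This tour avoids $s$, so $s$ is coloured $a$.

If $x\in V(X')$, base the colouring at $D_4$ and use $H(i,i')$ with the fault on $g'$. The couple $\{D_0,D_1\}$ is not idle, since $t_1=t_4$. Give the colour $a$ to $o_0$ and colour $D_0$ along $H(o',r)$. This tour avoids $s'$, so $s'$ is coloured $a$.

\case{3} We have $x\in V(X)$ and $y\in V(X')$. Base the colouring at $D_0$, with target $D_3$. Use $H(o,o')$ in $D_0$ with the fault on $s$, and $H(o',r)$ in $D_3$ with the fault on $g'$. Both $s'$ and $g$ are coloured $a$.

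\case{4} Both vertices lie in $X$, or both lie in $X'$. A colouring based at $D_0$ with target $D_3$ can have its faults on $s$ and $g$, by using the tours $H(o,o')$ and $H(o,r)$. It can also have them on $s'$ and $g'$, by using $H(i,i')$ and $H(o',r)$. In either case it carries over to the other inserted $4$-pole, and Lemma~\ref{lem:dot}(ii) applies.
\end{proof}

\subsection{Eliminating the removable pairs}

The centres are pairwise non-adjacent, so $L_1$ is critical. In particular, its girth is at least $5$ and all its negators are perfect. Let $L_2$ arise from $L_1$ by a substitution for the path $m_7z_7\alpha$, and let $L_3$ arise from $L_2$ by a substitution for the path $m_5z_5\beta$.

\begin{proposition}\label{prop:L3}
The graph $L_3$ is a bicritical snark of order $106$.
\end{proposition}

\begin{proof}
The order is $66+2\cdot8+2\cdot12$. Consider the following assignment of colours to the edges of the dyad other than $mz$:
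$$a:\ i,\ o,\ r,\ zm',\ p'q';\qquad b:\ i',\ mp,\ mq',\ qm';\qquad c:\ o',\ pq,\ m'p'.$$
It is proper at all vertices other than $m$ and $z$. The flow through $I$ is $c$ and the flow through $O$ is $b$.

Use this assignment on $D_7$. For $d\in\{b,c\}$, give $(r_0,\dots,r_8)$ the colours
$$(a,a,d,d,a,a,c,a,b).$$
Colour the remaining edges between dyads so that the flows through $O_0$, $O_2$, $O_4$ are $a$, $d$, $a$, respectively, and the flows through $O_8$, $O_1$, $O_3$, $O_5$ are zero. All dyads other than $D_7$ satisfy \eqref{eq:neg}, so the colouring extends to them, and then to $X$ and $X'$. The colours at $\beta$ are $d,a,b$ and those at $\gamma$ are $a,d,c$. Exactly one of these two centres is a fault, and the choice of $d$ decides which.

In the negator $\Neg(L_1;m_7,\alpha)$ the connector $I$ consists of $m_7p_7$ and $m_7q_7'$, both coloured $b$. The connector $O=\{r_1,r_4\}$ and the residual edge $z_7m_7'$ are coloured $a$. Thus $aaa$ belongs to both $A_O(\beta)$ and $A_O(\gamma)$.

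By Proposition~\ref{prop:proj} and Lemma~\ref{lem:L1}, a removable pair of $L_2$ other than $\{\beta,\gamma\}$ would consist of $\beta$ or $\gamma$ and a vertex $y$ of the dyad replacing $\alpha$. Since $aaa\in B_I(y)$ by Lemma~\ref{lem:dyad}, Lemma~\ref{lem:cross} excludes such pairs. Hence $L_2$ is critical, and only $\{\beta,\gamma\}$ can be removable in it.

Next use the same assignment on $D_5$ in $L_1$, and give $(r_0,\dots,r_8)$ the colours
$$(b,b,a,a,c,a,b,a,a).$$
Let the flows through $O_7$, $O_0$, $O_2$ be $a$, $b$, $a$, respectively, and let those through $O_6$, $O_8$, $O_1$, $O_3$ be zero. The colouring extends as before. It is proper on the path $m_7z_7\alpha$, so it carries over to $L_2$ by Lemma~\ref{lem:inner}. All edges at $\beta$ are coloured $a$, and $\gamma$ is a fault. Thus $aaa\in A_O(\gamma)$ in $\Neg(L_2;m_5,\beta)$. By Proposition~\ref{prop:proj}, a removable pair of $L_3$ would consist of $\gamma$ and a vertex of the dyad replacing $\beta$. Lemmas~\ref{lem:cross} and~\ref{lem:dyad} exclude this.
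\end{proof}

\subsection{The obstruction}

Let $\xi$ and $\xi'$ be the neighbours of $m_0$ in $X$ and $X'$, respectively. The set $T=\{\gamma,z_0,m_0,\xi,\xi'\}$ induces a tree. Let $\mathcal F$ consist of $L_3$ and of all graphs obtained from it by repeated substitutions for paths disjoint from $T$. By Proposition~\ref{prop:L3} and Theorem~\ref{thm:two}, all members of $\mathcal F$ are bicritical snarks.

For $G\in\mathcal F$ consider the negator $N=\Neg(G;\gamma,m_0)$. Its connector $O$ consists of $m_0\xi$ and $m_0\xi'$, and its residual edge $r$ is the third edge at $z_0$.

\begin{lemma}\label{lem:obstruction}
The multipole $N-\xi$ has no colouring $\phi$ with $\phisum(I)=0$ and $\phi(m_0\xi')=\phi(r)$. The same holds with $\xi$ and $\xi'$ interchanged.
\end{lemma}

\begin{proof}
All substitutions leading from $L_1$ to $G$ avoid $T$. By Lemma~\ref{lem:inner} it is therefore enough to prove the statement with $L_1$ in place of $G$. Suppose that $\phi$ is such a colouring, and let $d$ be the colour of the edge joining $X$ to $p_0$.

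The Kirchhoff law for $N$ shows that the excess at $\xi$ equals $\phi(m_0\xi)$. The Kirchhoff law for $X$ then shows that the colours of the two halves of $g$ add up to $d$. There is no fault in $X'$, so the two halves of $g'$ have the same colour, and the edge joining $X'$ to $q_0'$ has the colour $\phi(m_0\xi')=\phi(r)$. Applying the Kirchhoff law once more, to the path $p_0q_0m_0'p_0'q_0'$, we arrive at
\begin{equation}\label{eq:two}
\phisum(O_3)+\phisum(I_4)=d\qquad\text{and}\qquad\phisum(O_8)+\phisum(I_1)=d.
\end{equation}

Each of the chains $D_1,D_2,D_3$ and $D_4,\dots,D_8$ consists of an odd number of dyads. By \eqref{eq:neg}, exactly one of $I_1$ and $O_3$ has zero flow, and so does exactly one of $I_4$ and $O_8$.

If $\phisum(O_3)=0$, then \eqref{eq:two} successively gives $\phisum(I_4)=d$, $\phisum(O_8)=0$, and $\phisum(I_1)=d$. Hence $\phi(r_4)=\phi(r_1)=d$, which is a conflict at $\alpha$. If $\phisum(I_1)=0$, we get $\phisum(O_8)=d$, $\phisum(I_4)=0$, and $\phisum(O_3)=d$. Hence $\phi(r_8)=\phi(r_3)=d$, which is a conflict at $\beta$.

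For the second statement let $d$ be the colour of the edge joining $X'$ to $q_0'$. We obtain \eqref{eq:two} in the same way, and with it the same contradiction.
\end{proof}

\subsection{Raising the connectivity}

\begin{lemma}\label{lem:conn}
The family $\mathcal F$ contains infinitely many cyclically $5$-connected graphs.
\end{lemma}

\begin{proof}
All members of $\mathcal F$ are cyclically $4$-connected and have girth at least $5$. Let $G'\in\mathcal F$ arise from $G\in\mathcal F$ by a substitution for a path $P$, and let $Q$ be the $5$-pole that replaces $P$. We claim that no cycle-separating $4$-edge-cut of $G'$ has vertices of $Q$ on both sides.

Suppose that one does. We can choose a side $U$ of it so that $Y=U\cap V(Q)$ is incident with $k\le2$ of the five dangling edges of $Q$. Let $h$ be the number of edges between $Y$ and the rest of $Q$. The $5$-pole $Q$ is also a part of a Loupekine snark $\NNN(D,D,D)$ of order $22$, which is cyclically $5$-connected (see \cite[Section~6]{MRS}). Therefore $h+k\ge5$ unless $Y$ is a single vertex or a pair of adjacent vertices. In these two cases $k\le1$ and $h\ge2$, because the dangling edges of $Q$ are attached to five pairwise non-adjacent vertices. So we always have $h>k$.

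It follows that at most $4-h+k\le3$ edges leave $U\setminus Y$, and hence this set has at most one vertex. Such a vertex has at most one neighbour in $Q$, as $G$ has girth at least $5$. A cycle contained in $U$ thus lies in $Y$, so $h+k\ge5$. But then at least five edges leave $U$. This contradiction proves the claim.

By the claim, every cycle-separating $4$-edge-cut of $G'$ comes from a $4$-edge-cut of $G$ that contains no edge of $P$. The latter cut has at least three vertices on each side, so it is cycle-separating as well. Consequently, a substitution never increases the number of cycle-separating $4$-edge-cuts, and it decreases this number if some edge of $P$ lies in such a cut.

The graph $L_1-T$ is connected. Indeed, $D_1,\dots,D_8$, $\alpha$, and $\beta$ induce a connected subgraph, and the remnants of $D_0$, $X$, and $X'$ are connected and attached to it. Substitutions preserve this property, so $G-T$ is connected for all $G\in\mathcal F$. Since $T$ induces a tree, each side of a cycle-separating cut of $G$ contains a vertex outside $T$. Some path of length two in $G-T$ therefore contains an edge of the cut. After finitely many substitutions we thus reach a cyclically $5$-connected member of $\mathcal F$, and further substitutions produce infinitely many.
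\end{proof}

\begin{theorem}\label{thm:counter}
There are infinitely many cyclically $5$-connected bicritical snarks $G$ containing a path $uwv$ with the following property. If $N=\Neg(G;u,v)$ and $\bar N=\Neg(G;v,u)$, then $\NNN(N,\bar N,N')$ is not critical, for any negator $N'$ and any way of joining the connectors.
\end{theorem}

\begin{proof}
Let $G$ be one of the graphs provided by Lemma~\ref{lem:conn}, and let $uwv$ be the path $\gamma z_0m_0$. In the snark $G^*=\NNN(N,\bar N,N')$, two copies of the same $5$-pole are joined through the connectors formerly incident with $m_0$. Let $e=xy$ and $e'$ be the two resulting edges. Each of $x$ and $y$ is a copy of $\xi$ or $\xi'$.

Suppose that $G^*-\{x,y\}$ has a colouring $\phi$. The common excess at $x$ and $y$ equals $\phi(e)$, for otherwise adding it to the colour of $e$ would produce a colouring of $G^*$. By \eqref{eq:neg} applied to $N'$, one of the two copies has zero flow through the connector formerly incident with $\gamma$. The Kirchhoff law for this copy shows that $e'$ has the same colour as the residual edge of the copy. This contradicts Lemma~\ref{lem:obstruction}. Hence the adjacent vertices $x$ and $y$ form a removable pair.
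\end{proof}

The negator $N'$ in Theorem~\ref{thm:counter} is arbitrary. Choosing it to be feasible shows that the number of rich negators in Theorem~\ref{thm:two} cannot be reduced. Choosing $N'=N$ gives a noncritical snark whose three negators all come from one cyclically $5$-connected bicritical snark.

\section{Remaining questions}

The proof of Theorem~\ref{thm:counter} applies to every member of $\mathcal F$. With $G=L_3$ and $N'=D$ it gives a noncritical snark of order $214$ built from negators of bicritical snarks. We have not tried to minimise this order, and it is far beyond the range of the computer search in \cite{MRS}.

Theorem~\ref{thm:criterion} is exact as a statement about triples of negators. We do not know whether richness is also exact as a condition on a single negator. Suppose that $\NNN(N_1,N,D)$ and $\NNN(N_1,D,N)$ are bicritical for every negator $N_1$ of a bicritical snark. Must $N$ be rich?

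\end{document}
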